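# A short proof of the quasi-local Penrose inequality with static reference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of P.-N. Chen's quasi-local Penrose inequality with Reissner–Nordström reference. An explicit family of dilated surfaces replaces the geometric flow, and the extension we construct is scalar-flat. One identity for the static potential gives both the existence of the extension and the monotonicity of the energy. The proof gives explicit constants, replaces the Ricci curvature hypothesis by the weaker assumption of star-shapedness, and applies to a general class of spherically symmetric references.

## 1. Known results and what is new

Throughout, $(M,g)$ is a compact, connected, orientable Riemannian 3-manifold with nonnegative scalar curvature. Its boundary is a disjoint union $\Sigma\sqcup\Sigma_h$, where

1. $\Sigma$ has mean curvature $H>0$ with respect to the outward normal;
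2. $\Sigma_h$, possibly empty, is minimal, and $M$ contains no other closed minimal surface.

We suppose that $\Sigma$ is isometric to a closed connected surface in a static reference manifold $(\mathbb M,\bar g,V)$ of mass $m$, and we identify the two surfaces. Let $\nu$, $\kappa_i$ and $H_0$ be the outward normal, principal curvatures and mean curvature in $\mathbb M$. The quasi-local Penrose inequality is
$$
\frac1{8\pi}\int_\Sigma V(H_0-H)\,d\sigma\ \ge\ \sqrt{\frac{|\Sigma_h|}{16\pi}}-m. \tag{P}
$$

### Previous results

For the Schwarzschild reference, Miao [12] proved (P) for round spheres. Lu and Miao [8] proved it for star-shaped, strictly convex surfaces with $\overline{\rm Ric}(\nu,\nu)\le0$, using a fully nonlinear inverse curvature flow. Chen then allowed references with matter.

**Theorem (Chen [4, Theorem 1.4]).** *Let $\mathbb M$ be the Reissner–Nordström manifold of mass $m$ and charge $e$, with area radius $r$. There are constants $C_6,C_7$, depending only on $m$ and $e$, such that (P) holds whenever $\Sigma$ satisfies*
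$$
\overline{\rm Ric}(\nu,\nu)<0,\qquad \min_i\kappa_i>C_6/r^2,\qquad r>C_7 .
$$

Chen also treats other spherically symmetric references; see Section 4. Chen and McCormick [5] use his construction to obtain charged inequalities, and Alaee, Khuri and Yau [1] extend [8] to the Liu–Yau setting. I know of no simpler proof of Chen's theorem than the original.

### Statement of results

By a *reference* we mean
$$
\mathbb M=(r_0,\infty)\times S^2,\qquad \bar g=W(r)^{-2}dr^2+r^2g_*,\qquad V=V(r),
$$
where $g_*$ is the unit round metric, subject to two conditions.

**(R1)** $V$ and $W$ are smooth, positive and nondecreasing. As $r\to\infty$, $V\to1$ and $r(1-W)\to m$. In particular $W\le 1$ and $W\to1$.

**(R2)** The spacetime $-V^2dx_0^2+\bar g$ satisfies the dominant energy condition. That is, $|p(\nu)|\le\mu$ for every unit vector $\nu$, where the energy density and pressure are
$$
\mu=\tfrac12\bar R,\qquad p(\nu)=\overline{\rm Ric}(\nu,\nu)-\mu+\frac{\bar\Delta V-\bar\nabla^2V(\nu,\nu)}{V}.
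$$

A surface is *star-shaped* if it is a smooth radial graph over $S^2$.

**Theorem A.** *Let $\mathbb M$ be a reference. Let $\lambda(r)$ be a nonincreasing function with $\lambda\ge r\sqrt\mu$ and $\lambda\to0$ as $r\to\infty$. If $\Sigma$ is star-shaped and*
$$
r\kappa_i>\lambda(r),\qquad i=1,2, \tag{C}
$$
*then (P) holds.*

The Reissner–Nordström manifold with $m>0$ has $V=W=(1-2m/r+e^2/r^2)^{1/2}$. If $|e|\le m$, let $r_0=m+\sqrt{m^2-e^2}$ be the horizon radius. If $|e|>m$, let $r_0=e^2/m$.

**Corollary B.** *In the Reissner–Nordström manifold, (P) holds for every star-shaped surface in $\{r>r_0\}$ with $\min_i\kappa_i>|e|/r^2$. In particular, Chen's theorem holds with $C_6=|e|$ and $C_7=r_0$.*

For $e=0$, this also removes the Ricci hypothesis from the three-dimensional Lu–Miao inequality.

### What is simpler

The outline is that of Shi and Tam [14], as adapted in [12, 8, 4]. One builds an extension by Bartnik's method [2], proves that an energy is monotone, and applies the Penrose inequality to the glued manifold. The simplifications are as follows.

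- **The foliation is explicit.** Chen runs the unit normal flow and propagates bounds on angle and curvature by differential inequalities. We use his conformally flat coordinates, but we only dilate $\Sigma$ and then interpolate linearly to a sphere.
- **The extension is scalar-flat.** Chen designs a prescribed scalar curvature equation to balance the matter terms. We absorb them by the inequality $u+1/u\ge2$.
- **Existence needs no separate curvature condition.** The positivity used for monotonicity also makes $V$ a barrier. This is why the Ricci hypothesis disappears.
- **The end has exactly round leaves.** The mass can be read off from its definition. We need no asymptotics along non-round leaves, no Weyl embedding theorem, and no large-sphere limit theorem for the Brown–York mass.

Paths of metrics that end exactly round have been used in [9, 15, 13]. Positivity of the operator $-\Delta+K$ is central to the work of Mantoulidis and Schoen [9].

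## 2. Quoted results

Besides the existence and regularity of area-minimizing surfaces, we use two standard results. The earlier proofs use both as well.

**Penrose inequality with a corner.** *Let an asymptotically flat 3-manifold be obtained by gluing a compact piece to an exterior piece along a closed surface. Suppose that both pieces have nonnegative scalar curvature and induce the same metric and mean curvature on that surface, with respect to the normal pointing to infinity. If the boundary $\Sigma_h$ of the glued manifold is minimal and has least area among surfaces enclosing it, then $m_{\rm ADM}\ge\sqrt{|\Sigma_h|/16\pi}$.*

This is the Riemannian Penrose inequality [3, 6] in the form given in [12] and [10, Proposition 3.1]. For $\Sigma_h=\emptyset$ it is [11, Theorem 1].

**Parabolic regularity** (see [7]). *On a closed surface consider $\partial_tN=\alpha N^2\Delta_{\sigma_t}N+F(x,t,N)$, with smooth metrics $\sigma_t$, smooth $F$ and smooth $\alpha(x,t)>0$. Smooth positive initial data have a smooth solution, which continues as long as $N$ stays between positive constants. Under such bounds, the Krylov–Safonov and Schauder estimates give interior bounds on all derivatives of $N$.*

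## 3. Proof of Theorem A

Let $E\subset\mathbb M$ be the region on and outside $\Sigma$.

### Step 1. An explicit foliation

*Claim. $E$ has a smooth foliation $\{\Sigma_t\}_{t\ge1}$ by star-shaped surfaces satisfying (C), with $\Sigma_1=\Sigma$, whose leaves are spheres $\{r=\text{const}\}$ for large $t$.*

Define $\rho(r)$ by $d\rho/\rho=dr/(rW)$. Then $\rho\to\infty$ as $r\to\infty$, and
$$
\bar g=(r/\rho)^2(d\rho^2+\rho^2g_*).
$$
Thus $\mathbb M$ is conformal to an exterior region of $\mathbb R^3$. For a star-shaped surface, let $\kappa_i^{\rm e}$ be the Euclidean principal curvatures and let $\theta\in[0,\pi/2)$ be the angle between $\nu$ and $\partial_r$. Since $\rho\,\partial_\rho\log(r/\rho)=W-1$, the conformal change formula for principal curvatures gives
$$
r\kappa_i-\lambda(r)=\rho\kappa_i^{\rm e}-\big[(1-W(r))\cos\theta+\lambda(r)\big]. \tag{1}
$$
The quantities $\rho\kappa_i^{\rm e}$ and $\theta$ are invariant under Euclidean dilations. For fixed $\theta$, the bracket is nonnegative and nonincreasing in $r$. Hence (C) implies that $\Sigma$ is strictly convex in $\mathbb R^3$, and that every dilate $t\Sigma$ with $t\ge1$ also satisfies (C).

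Write $\Sigma=\{\rho=1/w\}$, with $w$ a positive function on $S^2$. The Euclidean second fundamental form of such a graph is
$$
\frac{\nabla_*^2w+w\,g_*}{w\sqrt{w^2+|\nabla_* w|^2}}.
$$
Its numerator is linear in $w$. Therefore the surfaces
$$
\Gamma_s=\{\rho=1/w_s\},\qquad w_s=(1-s)w+s\min w,\qquad 0\le s\le1,
$$
are all strictly convex in $\mathbb R^3$. By compactness there is $\varepsilon>0$ with $\rho\kappa_i^{\rm e}\ge\varepsilon$ on all of them.

Choose $t_0>1$ so that $1-W+\lambda<\varepsilon$ on and outside $t_0\Sigma$. Since $w_s\le w$, formula (1) shows that $t\Gamma_s$ satisfies (C) for all $t\ge t_0$ and all $s$. Take a smooth nondecreasing function $s(t)$ equal to $0$ for $t\le t_0$ and to $1$ for $t\ge t_0+1$, and set
$$
\Sigma_t=t\,\Gamma_{s(t)}.
$$
The radial function $t/w_{s(t)}$ has positive $t$-derivative and tends to infinity, so these surfaces foliate $E$. The surface $\Gamma_1$ is a centred sphere. This proves the claim.

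### Step 2. An identity for the potential

Following the orthogonal trajectories of the foliation, write
$$
E=[1,\infty)\times\Sigma,\qquad \bar g=f^2dt^2+\sigma_t,\qquad f>0.
$$
Let $\Delta$ and $K$ be the Laplacian and Gauss curvature of $\sigma_t$, and let $A_0$ be the second fundamental form of $\Sigma_t$ in $\bar g$. Traces and determinants are taken with respect to $\sigma_t$. Put
$$
L=-\Delta+K,\qquad a=LV,\qquad b=V\det A_0+H_0\,\partial_\nu V .
$$
The Gauss equation and the splitting of the Laplacian read
$$
K=\mu-\overline{\rm Ric}(\nu,\nu)+\det A_0,\qquad \Delta V=\bar\Delta V-\bar\nabla^2V(\nu,\nu)-H_0\,\partial_\nu V.
$$
Together they give
$$
a=b-V\,p(\nu).
$$
By (C), $H_0>0$ and $\det A_0>\mu$. Also $\partial_\nu V\ge0$, because the leaves are star-shaped and $V$ is nondecreasing. So $b>V\mu$, and (R2) yields
$$
a>0,\qquad b>0,\qquad |a-b|\le V\mu. \tag{2}
$$

### Step 3. The scalar-flat extension

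For a positive function $N$ on $E$, let $g_N=N^2dt^2+\sigma_t$, with scalar curvature $R_N$. The tensor $k=\frac12\partial_t\sigma_t$ and its trace $h=fH_0>0$ do not depend on $N$. In $g_N$, the leaves have unit normal $n=N^{-1}\partial_t$, second fundamental form $A_N=k/N$ and mean curvature $H_N=h/N$.

The variation formulas and the Gauss equation are
$$
\partial_t\,d\sigma=NH_N\,d\sigma,\qquad \partial_tH_N=-\Delta N-N\big(|A_N|^2+{\rm Ric}_N(n,n)\big),
$$
$$
K=\tfrac12R_N-{\rm Ric}_N(n,n)+\det A_N .
$$
Since $H_N^2-|A_N|^2=2\det A_N$, they combine to give
$$
\partial_t(H_N\,d\sigma)=\big(LN+N\det A_N-\tfrac12NR_N\big)\,d\sigma. \tag{3}
$$
Substituting $H_N=h/N$, we see that $R_N=0$ is equivalent to Bartnik's parabolic equation
$$
h\,\partial_tN=-N^2LN+cN,\qquad c=\partial_th+h^2-\det k. \tag{4}
$$
We solve (4) with initial value $N=h/H$, so that $H_N=H$ on $\Sigma$.

To see that the solution exists for all $t$, put $z=N/V$. Since $L(Vz)=az-V\Delta z-2\langle\nabla V,\nabla z\rangle$, equation (4) becomes
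$$
\partial_tz=\frac{N^2}{h}\Big(\Delta z+2\langle\nabla\log V,\nabla z\rangle\Big)+\Big(\frac ch-\frac{\partial_tV}{V}-\frac{aV}{h}\,z^2\Big)z .
$$
Consider any bounded time interval of existence. Because $a>0$, the last bracket is bounded above by a constant $C$ independent of $z$. The maximum principle gives $z\le e^{C(t-1)}\max_\Sigma z$. The bracket is then also bounded below, say by $-C'$, and so $z\ge e^{-C'(t-1)}\min_\Sigma z$.

Hence the solution is smooth and positive on all of $E$. Denote the resulting scalar-flat metric by $\tilde g$, and the mean curvature of its leaves by $\tilde H>0$.

### Step 4. Monotonicity

For any positive $N$, write $N=uf$. Then $A_N=A_0/u$ and $H_N=H_0/u$. Multiply (3) by $V$ and integrate. Using the self-adjointness of $L$ and $\partial_tV=f\,\partial_\nu V$, we get
$$
\frac d{dt}\int_{\Sigma_t}VH_N\,d\sigma=\int_{\Sigma_t}\Big(au+\frac bu-\frac12uVR_N\Big)f\,d\sigma .
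$$
Apply this to $\bar g$, where $u=1$ and $R_N=2\mu$, and to $\tilde g$, where $R_N=0$. For the energy
$$
Q(t)=\frac1{8\pi}\int_{\Sigma_t}V(H_0-\tilde H)\,d\sigma
$$
we obtain, with $u=H_0/\tilde H$,
$$
8\pi\,Q'(t)=\int_{\Sigma_t}\Big(a+b-V\mu-au-\frac bu\Big)f\,d\sigma .
$$
By (2) and $u+1/u\ge2$,
$$
au+\frac bu\ \ge\ 2\min(a,b)\ =\ a+b-|a-b|\ \ge\ a+b-V\mu. \tag{5}
$$
Therefore $Q'\le0$.

### Step 5. The mass

For large $t$ the leaves are centred spheres and the trajectories are radial. There $\tilde g=U^2dr^2+r^2g_*$ for a positive function $U$. This is the classical setting of [2, 14], and we include the short argument that we need.

With $r$ as the parameter, (4) reads
$$
2r\,\partial_rU=U^2\Delta_*U+U-U^3 .
$$
Fix a radius $r_1$ in this region. For constants $\beta<r_1$, the functions $(1-\beta/r)^{-1/2}$ are solutions on $[r_1,\infty)$, and they take every positive value at $r_1$. By comparison, $U$ lies between two of them. Thus $y=U-1=O(1/r)$.

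In the variable $\tau=\log r$ the equation is autonomous, so parabolic regularity bounds all derivatives of $U$ on the cylinder $\mathbb R_\tau\times S^2$, uniformly for large $\tau$. Moreover
$$
2\,\partial_\tau y=U^2\Delta_*y-U(1+U)\,y.
$$
Regard this as a homogeneous linear equation for $y$. The interior Schauder estimates on $[\tau-1,\tau+1]\times S^2$ show that all derivatives of $y$ on the cylinder are $O(1/r)$.

Hence, in Cartesian coordinates with $|x|=r$, the scalar-flat metric
$$
\tilde g_{ij}=\delta_{ij}+(U^2-1)\,x_ix_j/r^2
$$
is asymptotically flat of order one. Its ADM integrand is $(\partial_j\tilde g_{ij}-\partial_i\tilde g_{jj})\,x_i/r=2(U^2-1)/r$. Its mass is therefore
$$
\tilde m=\lim_{r\to\infty}\frac1{8\pi}\int_{S^2}r\,(U^2-1)\,d\omega=\lim_{r\to\infty}\frac1{4\pi}\int_{S^2}r\,(1-U^{-1})\,d\omega .
$$
On the round leaves, $H_0=2W/r$ and $\tilde H=2/(rU)$. By (R1),
$$
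Q=V\left[\frac1{4\pi}\int_{S^2}r\,(1-U^{-1})\,d\omega-r(1-W)\right]\longrightarrow\ \tilde m-m .
$$

### Step 6. Gluing

Glue $(E,\tilde g)$ to $(M,g)$ along $\Sigma$. The induced metrics and the mean curvatures agree there. If $\Sigma_h\neq\emptyset$, we must check that it has least area among enclosing surfaces. The argument is standard; compare [12, Lemmas 2 and 3].

Let $S$ enclose $\Sigma_h$, and let $D$ be the region between them. By approximation, assume that $S$ is transverse to $\Sigma$. The unit normal field of the foliation has $\tilde g$-divergence $\tilde H>0$. The divergence theorem on $D\cap E$ gives $|D\cap\Sigma|\le|S\cap E|$. So replacing $D$ by $D\cap M$ does not increase area, and it suffices to consider enclosing surfaces in $M$.

Among these there is one of least area. Since $\Sigma$ is mean convex and $\Sigma_h$ is minimal, it is a smooth closed minimal surface. By the hypothesis on $M$, it is $\Sigma_h$.

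The Penrose inequality with a corner now applies. Together with Steps 4 and 5 it gives
$$
\frac1{8\pi}\int_\Sigma V(H_0-H)\,d\sigma=Q(1)\ \ge\ \tilde m-m\ \ge\ \sqrt{\frac{|\Sigma_h|}{16\pi}}-m .
$$
This proves Theorem A. $\qquad\blacksquare$

## 4. Chen's theorem

**Proof of Corollary B.** We have $(V^2)'=2(mr-e^2)/r^3$ and $r_0\ge e^2/m$. So $V=W$ is positive and increasing on $(r_0,\infty)$, and (R1) holds. The Reissner–Nordström density and pressure are
$$
\mu=\frac{e^2}{r^4},\qquad p(\nu)=\frac{e^2}{r^4}\,(1-2\cos^2\theta),
$$
so (R2) holds. Theorem A with $\lambda=|e|/r$ gives the first assertion.

It remains to show that Chen's hypothesis $\overline{\rm Ric}(\nu,\nu)<0$ forces $\Sigma$ to be star-shaped. Every unit vector orthogonal to $\partial_r$ has Ricci curvature $m/r^3>0$. So $\nu$ is nowhere orthogonal to $\partial_r$, and the radial projection $\Sigma\to S^2$ is a local diffeomorphism. Since $\Sigma$ is closed and connected, this projection is a covering of $S^2$, hence a diffeomorphism. At a point where $r$ is maximal, one sees that the normal for which $\kappa_i>0$ is the outward one. $\qquad\blacksquare$

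As in [4], we have assumed $m>0$. For $m\le0$ Chen's hypotheses cannot hold, because at a point of $\Sigma$ where $r$ is maximal, $\overline{\rm Ric}(\nu,\nu)=-2m/r^3+2e^2/r^4\ge0$.

**Other spherically symmetric references.** In [4, §5.3], Chen considers asymptotically flat, spherically symmetric static manifolds that satisfy the dominant energy condition. Among his assumptions are mean convex coordinate spheres, $V'>0$, $V\to1$ and negative radial Ricci curvature.

The radial Ricci curvature is $-2WW'/r$, and the Hawking mass $\frac r2(1-W^2)$ of the coordinate spheres tends to the ADM mass. So these manifolds satisfy (R1) and (R2). His "tangent angle condition" includes $\cos\theta>0$, which gives star-shapedness as above.

His proof also uses a bound $\sqrt{\bar R}\le C/r^2$, through the choice of his constant $C_4$. Under that bound, Theorem A with $\lambda=C/r$ gives his conclusion: (P) holds when $\kappa_i>C/r^2$. If $\bar R$ decays more slowly, Theorem A still applies with $\lambda(r)=\sup_{s\ge r}s\sqrt{\mu(s)}$, but we do not claim a curvature threshold of the form $C/r^2$ in that case.

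**The class of surfaces is strictly larger.** In the conformal coordinates of Step 1, take a centred ellipsoid so elongated that $\cos^2\theta<1/3$ somewhere. By (1), its large dilates satisfy the hypotheses of Corollary B. At the points where $\cos^2\theta<1/3$, however,
$$
\overline{\rm Ric}(\nu,\nu)\ge \frac{m(1-3\cos^2\theta)}{r^3}>0.
$$
So the theorems of Lu–Miao and Chen quoted above do not apply to them.

**Equality.** If equality holds in (P) under the hypotheses of Theorem A, then $Q$ is constant and both inequalities in (5) are equalities. The first forces $a=b$ and $u=1$, and the second then forces $\mu=0$. Hence $H=H_0$ and the reference is vacuum outside $\Sigma$. In particular, the inequality in Corollary B is strict when $e\ne0$.
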